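\documentclass[10pt]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,titlesec}
\titleformat{\section}[block]{\scshape\centering}{\thesection.}{1em}{}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{propos}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}

\newcommand{\E}{\mathcal{E}_n(q)}
\newcommand{\Ea}{\mathcal{E}_n^{\alpha}(q)}
\newcommand{\be}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\es}{\mathbbm{s}}
\newcommand{\et}{\mathbbm{t}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\pos}{\operatorname{pos}}
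\newcommand{\std}{\operatorname{Std}}

\begin{document}

\title{\bf Column words and the annihilator of tensor space\\ in the $bt$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Ryom-Hansen's theorem that a subset of the dual cellular basis $\{n_{\es\et}\}$ of the braids and ties algebra $\E$ is a basis for the annihilator of tensor space. We attach a tensor to each standard multitableau by recording the columns of its entries. We show that the corresponding matrix coefficients of a family of Murphy type elements form a lexicographically triangular matrix, with powers of $q$ on the diagonal. From this we deduce, over any commutative ring, both that $\{n_{\es\et}\}$ is a basis and the description of the annihilator. We use no cellularity, straightening law, dominance order or permutation module. Murphy's basis and H\"arterich's theorem for the Hecke algebra are obtained as special cases and are not assumed.
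\end{abstract}

\noindent MSC2020: 20C08, 05E10.

\section{Introduction}

This paper is concerned with the action on tensor space of the \emph{braids and ties algebra} $\E$ of Aicardi and Juyumaya \cite{AJ}, also called the \emph{$bt$-algebra}. The tensor module $V^{\otimes n}$ was constructed by Ryom-Hansen in \cite{Ry1}. Each basis vector of $V$ carries a colour in $\{1,\dots,r\}$ and a level in $\{1,\dots,N\}$, and for small $N$ the action is not faithful. Espinoza and Ryom-Hansen \cite{ER} split $\E$ into ideals $\Ea$, one for each partition $\alpha$ of $n$, and found a cellular basis for each of them.

\medskip
The annihilator $\mathcal I$ of tensor space in $\Ea$ was determined in Theorem 18 of \cite{Ry2}. The answer is given in terms of a second cellular basis $\{n_{\es\et}\}$, whose shapes are pairs $(\bl\mid\bmu)$ of multipartitions: $\mathcal I$ has as a basis those $n_{\es\et}$ for which some component of $\bl$ has more than $N$ columns. For $\alpha=(n)$ this is H\"arterich's theorem on the Iwahori-Hecke algebra \cite{Har}, which extends a result of de Concini and Procesi on the symmetric group \cite{dCP}. For $N=2$ the quotients $\Ea/\mathcal I$ are identified in \cite{Ry2} with the summands of Juyumaya's partition Temperley-Lieb algebra \cite{Ju}.

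\medskip
The proof in \cite{Ry2}, which is the only one we know of, uses both cellular bases, their straightening law and their dominance order. It also requires two kinds of permutation modules, an invariant form on those of the second kind, and several reductions to Murphy's theory of the Hecke algebra \cite{Mur}. One could instead try to combine H\"arterich's theorem with the description of $\Ea$ as a matrix algebra in \cite{ER}, but both of these results rest on Murphy's theory in turn. So do the later treatments of the Hecke algebra case in \cite{DN}, \cite{BEG} and \cite{Don}.

\medskip
Our proof is a direct calculation in $V^{\otimes n}$, guided by two observations. The first is that $\bmu$ plays no role. The $n_{\es\et}$ arise, by a change of basis that preserves $\bl$, from simpler elements $y_{\bs\bt}$ indexed by pairs of standard multitableaux. The second concerns the word $\col(\bs)$ that lists the column numbers of $1,\dots,n$ in a standard multitableau $\bs$. It is the lexicographically smallest word with no repeated letter in any row of $\bs$, whereas a row antisymmetrizer kills every tensor with such a repetition. If $v_{\bs}$ is the tensor with levels $\col(\bs)$, coloured by the components of $\bs$, it follows that the numbers
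\begin{equation}\label{matrix}
(v_{\bs_1}y_{\bs\bt},\,v_{\bt_1})
\end{equation}
form a triangular matrix with units on the diagonal. Taking $N=n$ shows that the $y_{\bs\bt}$ are a basis for $\Ea$, and taking $N$ arbitrary gives the annihilator.

\medskip
Apart from the Robinson-Schensted correspondence, we quote only the facts from \cite{Ry1} and \cite{ER} that set up the problem: the existence of the tensor module, and the idempotents and standard basis of Proposition \ref{facts}. No result of \cite{Ry2} is used. We do not reprove the cellularity of $\{n_{\es\et}\}$, which is not part of the theorem.

\medskip
Triangular pairings indexed by standard tableaux have a long history. They occur for bideterminants in \cite{DKR}, and with the dominance order they underlie \cite{Mur}, \cite{Har} and \cite{Ry2}. At $q=1$ the Murphy basis is due to Canfield and Williamson, see section 6.8 of \cite{Gr1}, and Grinberg \cite{Gr2} gives an elementary treatment of the annihilator in the symmetric group algebra. Our Lemma \ref{rmatrix} is a form of the familiar triangularity of the $R$-matrix, and variants of Lemma \ref{untied} occur in \cite{ER} and \cite{Ry2}. What we add is that the lexicographic order makes the argument work in $\Ea$ itself, for every $q$, without any prior basis theorem of Murphy type.

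\medskip
The paper is organized as follows. Section 2 fixes the notation. In section 3 we define $y_{\bs\bt}$ and $n_{\es\et}$ and relate them. In section 4 we prove that (\ref{matrix}) is triangular, and in section 5 we deduce the main result, Theorem \ref{mainT}.

\section{Notation and Basic Concepts}

Throughout, $R$ is a commutative ring and $q\in R$ is a unit. This includes the ring $S=\mathbb Z[q,q^{-1}]$ and all the specializations $\mathcal K$ of \cite{Ry2}.

\medskip
The symmetric group $\Si_n$ acts on $\mathbf n:=\{1,\dots,n\}$ from the right. With $s_k:=(k,k+1)$, its length function satisfies
\begin{equation}\label{length}
\ell(ws_k)>\ell(w)\iff kw^{-1}<(k+1)w^{-1},\qquad
\ell(s_kw)>\ell(w)\iff kw<(k+1)w .
\end{equation}
A \emph{word} is a sequence $a=(a_1,\dots,a_n)$ of positive integers. Words are ordered lexicographically, and $\Si_n$ acts on them by $(aw)_{jw}:=a_j$. For a word $p$, let $A_p$ be the set partition of $\mathbf n$ in which $i$ and $j$ share a block exactly when $p_i=p_j$. We write $A\subseteq B$ if the set partition $A$ refines $B$.

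\medskip
Fix a partition $\alpha$ of $n$ with $r$ nonzero parts, and let $\SP_n^\alpha$ be the set of set partitions of $\mathbf n$ whose block sizes are these parts. The symbol $\bl=(\lambda^{(1)},\dots,\lambda^{(r)})$ always denotes a multipartition of \emph{type} $\alpha$, meaning that the sizes $|\lambda^{(k)}|$ are the parts of $\alpha$ in some order. We call $\bl$ \emph{narrow} if each $\lambda^{(k)}$ has at most $N$ columns, and \emph{wide} otherwise. Here $N$ is a positive integer.

A $\bl$-\emph{multitableau} $\bt=(\mathfrak t^{(1)},\dots,\mathfrak t^{(r)})$ is a bijective filling of the diagrams of the $\lambda^{(k)}$ by $\mathbf n$. Its rows and columns are those of its components, and it is \emph{standard} if they all increase. The group $\Si_n$ acts on the entries. Let $\bt^{\bl}$ be the filling by $1,\dots,n$ in order along the rows, one component after another, and let $\Si_{\bl}$ be its row stabilizer. Define $d(\bt)\in\Si_n$ by $\bt=\bt^{\bl}d(\bt)$. The same notation is used for ordinary tableaux.

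To $\bt$ we attach two words: $\pos(\bt)_j$ is the number of the component containing $j$, and $\col(\bt)_j$ is the number of the column containing $j$ within that component. Then
\[
\pos(\bt w)=\pos(\bt)w,\qquad \col(\bt w)=\col(\bt)w,
\]
and a standard multitableau is determined by its two words. We put $A_{\bl}:=A_{\pos(\bt^{\bl})}$.

Fix a total order on partitions. We call $\bl$ \emph{increasing} if $\lambda^{(1)}\le\dots\le\lambda^{(r)}$. A multitableau of increasing shape is \emph{increasing} if components of equal shape appear in the order of their smallest entries.

\begin{defi}
The $bt$-algebra $\E$ is the $R$-algebra with generators $g_k,e_k$, for $1\le k<n$, and relations
\begin{align*}
&e_k^2=e_k,\quad e_ke_l=e_le_k,\quad g_ke_k=e_kg_k,\quad g_k^2=1+(q-q^{-1})e_kg_k&&\text{for all }k,l,\\
&g_kg_l=g_lg_k,\quad g_ke_l=e_lg_k&&\text{for }|k-l|>1,\\
&g_kg_lg_k=g_lg_kg_l,\quad e_kg_lg_k=g_lg_ke_l,\quad e_ke_lg_l=e_kg_le_k=g_le_ke_l&&\text{for }|k-l|=1.
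\end{align*}
\end{defi}

Each $g_k$ is invertible. Let $g_w$ be the product of the $g_k$ along a reduced expression for $w$, and write $g_w^*:=g_{w^{-1}}$. Put $E_{i,i+1}:=e_i$ and $E_{ij}:=g_iE_{i+1,j}g_i^{-1}$ for $j>i+1$. These elements commute. For a set partition $B$, let $E_B$ be the product of the $E_{ij}$ over all $i<j$ that share a block of $B$. With $\mu(\cdot,\cdot)$ the M\"obius function of the lattice of set partitions, set
\[
\be_A:=\sum_{B\supseteq A}\mu(A,B)E_B,\qquad
\be_{\bl}:=\be_{A_{\bl}},\qquad
\be_\alpha:=\sum_{A\in\SP_n^\alpha}\be_A .
\]
The following facts are Proposition 39 of \cite{ER} and its consequence for the basis $\{E_Ag_w\}$ of $\E$ from \cite{Ry1}, see section 6 of \cite{ER}.

\begin{propos}\label{facts}
The $\be_A$ are orthogonal idempotents, $\be_Ag_w=g_w\be_{Aw}$, and $\be_Ae_k=0$ if $k$ and $k+1$ lie in different blocks of $A$. The idempotent $\be_\alpha$ is central, and $\Ea:=\be_\alpha\E$ is free over $R$ with basis $\{\be_Ag_w\mid A\in\SP_n^\alpha,\ w\in\Si_n\}$.
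\end{propos}

\section{The elements $y_{\bs\bt}$ and $n_{\es\et}$ of $\Ea$}

For standard $\bl$-multitableaux $\bs$ and $\bt$ we set
\[
y_{\bl}:=\sum_{w\in\Si_{\bl}}(-q)^{-\ell(w)}g_w,\qquad
z_{\bs}:=g_{d(\bs)}^*\be_{\bl}y_{\bl},\qquad
y_{\bs\bt}:=z_{\bs}\,g_{d(\bt)} .
\]
Since $\Si_{\bl}$ fixes $A_{\bl}$, the factors $\be_{\bl}$ and $y_{\bl}$ commute.

Let $\PP$ be the set of pairs $(\bs,\bt)$ of standard multitableaux of a common increasing shape $\bl$, with $\bs$ increasing. Any pair of standard multitableaux of a common shape of type $\alpha$ gives exactly one element of $\PP$ when the components of both are reordered in the same way. We call $(\bs,\bt)$ and $y_{\bs\bt}$ narrow or wide if $\bl$ is.

\begin{lem}\label{count}
The cardinality of $\PP$ equals the rank $n!\,|\SP_n^\alpha|$ of $\Ea$.
\end{lem}

\begin{proof}
An element of $\PP$ amounts to the unordered set of its $r$ pairs $(\mathfrak s^{(k)},\mathfrak t^{(k)})$. By the Robinson-Schensted correspondence \cite{Sch}, pairs of standard tableaux of equal shape, with sets of entries $I$ and $J$, correspond to bijections $I\to J$. The $r$ domains form a set partition $A\in\SP_n^\alpha$, and the $r$ bijections combine to a permutation $w\in\Si_n$. Each pair $(A,w)$ arises exactly once.
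\end{proof}

To define $n_{\es\et}$ we need to permute components. The next Lemma shows that this involves no $q$.

\begin{lem}\label{untied}
If $\sigma\in\Si_n$ is order preserving on each block of $A$, then $\be_Ag_\sigma g_w=\be_Ag_{\sigma w}$ for all $w\in\Si_n$.
\end{lem}

\begin{proof}
We use induction on $\ell(\sigma)$. If $\sigma\ne1$, write $\sigma=s_k\tau$ with $\ell(\tau)<\ell(\sigma)$. By (\ref{length}) we have $k\sigma>(k+1)\sigma$, so $k$ and $k+1$ lie in different blocks of $A$. Hence $\be_Ag_k^2=\be_A$, and therefore $\be_Ag_kg_u=\be_Ag_{s_ku}$ for every $u$, whether or not $s_ku$ is longer than $u$. Moreover $\tau$ is order preserving on each block of $As_k$. Thus
\[
\be_Ag_\sigma g_w=g_k\be_{As_k}g_\tau g_w=g_k\be_{As_k}g_{\tau w}=\be_Ag_kg_{\tau w}=\be_Ag_{\sigma w}.\qedhere
\]
\end{proof}

Let $\bl$ be increasing, and let $m_1,\dots,m_h$ be the multiplicities of its distinct components. Let $W_{\bl}$ be the group of those $\sigma\in\Si_n$ for which $\bt^{\bl}\sigma$ is $\bt^{\bl}$ with components of equal shape permuted. Its elements fix $A_{\bl}$ and are order preserving on each block, and the action on the blocks identifies $W_{\bl}$ with $\Si_{m_1}\times\dots\times\Si_{m_h}$. By Lemma \ref{untied}, the linear map
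\[
\iota:RW_{\bl}\longrightarrow\Ea,\qquad \sigma\longmapsto\BB_\sigma:=\be_{\bl}g_\sigma,
\]
is multiplicative. It is therefore the embedding $\iota$ of \cite{ER} and \cite{Ry2}, which is given by this formula on the transpositions of adjacent blocks.

For a standard $\bl$-multitableau $\bt$ put $\sigma*\bt:=\bt^{\bl}\sigma d(\bt)$. This is $\bt$ with components of equal shape permuted. Every standard $\bl$-multitableau is $\sigma*\bt$ for a unique $\sigma\in W_{\bl}$ and a unique increasing standard $\bt$. Since $d(\sigma*\bt)=\sigma d(\bt)$, Lemma \ref{untied} also gives
\begin{equation}\label{permute}
z_{\bs}\,\iota(\sigma)\,g_{d(\bt)}=y_{\bs,\,\sigma*\bt}.
\end{equation}

\medskip
We can now recall the elements $n_{\es\et}$. For standard tableaux $\mathfrak u,\mathfrak v$ of shape $\nu\vdash m$ let
\[
c_{\mathfrak u\mathfrak v}:=d(\mathfrak u)^{-1}\Bigl(\sum_{w\in\Si_\nu}(-1)^{\ell(w)}w\Bigr)d(\mathfrak v)\in R\Si_m .
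\]
The set $\mathcal L_n(\alpha)$ consists of the pairs $\Lambda=(\bl\mid\bmu)$ with $\bl$ increasing and $\bmu=(\mu^{(1)},\dots,\mu^{(h)})$, where $\mu^{(i)}\vdash m_i$. We write $\mathcal L_{n,\nleq N}(\alpha)$ for the subset on which $\bl$ is wide. The set $\std(\Lambda)$ consists of the pairs $(\bs\mid\bu)$, where $\bs$ is an increasing standard $\bl$-multitableau and $\bu=(\mathfrak u_1,\dots,\mathfrak u_h)$ is a tuple of standard tableaux of shapes $\mu^{(1)},\dots,\mu^{(h)}$. Up to a shift of entries, $\bu$ is what \cite{Ry2} calls a multitableau of the initial kind. For $\es=(\bs\mid\bu)$ and $\et=(\bt\mid\bv)$ in $\std(\Lambda)$ we set
\begin{equation}\label{defn}
n_{\es\et}:=g_{d(\bs)}^*\be_{\bl}y_{\bl}\,\iota(c_{\bu\bv})\,g_{d(\bt)},
\qquad
c_{\bu\bv}:=c_{\mathfrak u_1\mathfrak v_1}\otimes\dots\otimes c_{\mathfrak u_h\mathfrak v_h}\in RW_{\bl}.
\end{equation}
The factor $\iota(c_{\bu\bv})$ is written $\BB_{d(\bu)}^*c_{\bmu}\BB_{d(\bv)}$ in \cite{Ry2}.

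\section{Triangularity in tensor space}

Let $V$ be the free $R$-module on the symbols $v_i^s$, with \emph{level} $1\le i\le N$ and \emph{colour} $1\le s\le r$. Then $V^{\otimes n}$ has the basis $v_a^p:=v_{a_1}^{p_1}\otimes\dots\otimes v_{a_n}^{p_n}$, indexed by a level word $a$ and a colour word $p$. By Theorem 1 of \cite{Ry1}, in the normalization of \cite{ER} and \cite{Ry2}, it is a right $\E$-module via $v_a^pe_k=\delta_{p_k,p_{k+1}}v_a^p$ and
\begin{equation}\label{action}
v_a^pg_k=\begin{cases}
q\,v_a^p&\text{if }p_k=p_{k+1}\text{ and }a_k=a_{k+1},\\
v_{as_k}^{ps_k}+(q-q^{-1})v_a^p&\text{if }p_k=p_{k+1}\text{ and }a_k>a_{k+1},\\
v_{as_k}^{ps_k}&\text{otherwise.}
\end{cases}
\end{equation}
In all cases $g_k$ takes tensors of colour word $p$ to tensors of colour word $ps_k$. Let $(\cdot,\cdot)$ be the bilinear form for which the $v_a^p$ are orthonormal. For a multitableau $\bt$ of narrow shape we put
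\[
v_{\bt}:=v_{\col(\bt)}^{\pos(\bt)} .
\]

\begin{lem}\label{basic}
The following statements hold.
\begin{enumerate}
\item[(1)] $v_a^p\be_A=\delta_{A,A_p}v_a^p$.
\item[(2)] The adjoint of $g_w$ is $g_w^*$, and $\be_{\bl}y_{\bl}$ is self-adjoint.
\item[(3)] If $A_p=A_{\bl}$ and $a_i=a_j$ for two entries $i\ne j$ of a row of $\bt^{\bl}$, then $v_a^py_{\bl}=0$.
\item[(4)] If $\bl$ is narrow, then $(v_{\bt^{\bl}}y_{\bl},v_{\bt^{\bl}})=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The recursion defining $E_{ij}$ shows that it acts on $v_a^p$ as the scalar $\delta_{p_i,p_j}$. So $E_B$ acts as $1$ if $B\subseteq A_p$ and as $0$ otherwise, and $\be_A$ acts as $\sum_{A\subseteq B\subseteq A_p}\mu(A,B)=\delta_{A,A_p}$.

(2) By (\ref{action}) the matrix of $g_k$ is symmetric. This gives the first claim and shows that $y_{\bl}$ is self-adjoint. The operator $\be_{\bl}$ is diagonal and commutes with $y_{\bl}$.

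(3) Let $s_k\in\Si_{\bl}$, so that $p_k=p_{k+1}$. Pairing $w$ with $s_kw$ shows that $y_{\bl}$ has $1-q^{-1}g_k$ as a left factor. By (\ref{action}), this factor kills $v_a^p$ if $a_k=a_{k+1}$, and it kills $v_{as_k}^p+q^{-1}v_a^p$ if $a_k<a_{k+1}$. Hence rearranging the levels within a row multiplies $v_a^py_{\bl}$ by a unit, and the result is zero once two equal levels are adjacent.

(4) The word $a=\col(\bt^{\bl})$ increases strictly along each row. By (\ref{length}), only the last case of (\ref{action}) occurs when a reduced expression for $w\in\Si_{\bl}$ is applied to $v_{\bt^{\bl}}$. So $v_{\bt^{\bl}}g_w$ is a basis vector with level word $aw$, and $aw=a$ only for $w=1$.
\end{proof}

Next we show that $g_w$ acts as the place permutation $w$, up to a power of $q$ and lower terms.

\begin{lem}\label{rmatrix}
For every $w\in\Si_n$ and every basis vector $v_a^p$ there is an integer $i$ such that
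\[
v_a^pg_w\in q^i\,v_{aw}^{pw}+\sum_{b<a}R\,v_{bw}^{pw}.
\]
\end{lem}

\begin{proof}
We use induction on $\ell(w)$. Suppose that $\ell(ws_k)>\ell(w)$, so that $j:=kw^{-1}$ is smaller than $j':=(k+1)w^{-1}$. For any level word $b$, formula (\ref{action}) says that $v_{bw}^{pw}g_k$ is $v_{bws_k}^{pws_k}$ times $1$ or $q$, plus the extra term $(q-q^{-1})v_{bw}^{pw}$ if $p_j=p_{j'}$ and $b_j>b_{j'}$. In that case let $b'$ be $b$ with the letters in positions $j$ and $j'$ exchanged. Then $b'<b$ and $v_{bw}^{pw}=v_{b'ws_k}^{pws_k}$. Thus the statement for $w$ implies the statement for $ws_k$.
\end{proof}

The following Lemma is the heart of the proof.

\begin{lem}\label{key}
Let $\bs$ be a standard $\bl$-multitableau.
\begin{enumerate}
\item[(1)] If $v_a^pz_{\bs}\ne0$, then $\bl$ is narrow and $a\ge\col(\bs)$.
\item[(2)] If $\bl$ is narrow, then $v_{\bs}z_{\bs}=q^i\,v_{\bt^{\bl}}y_{\bl}$ for some integer $i$.
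\end{enumerate}
\end{lem}

\begin{proof}
Put $w:=d(\bs)^{-1}$, so that $z_{\bs}=g_w\be_{\bl}y_{\bl}$. By Lemma \ref{rmatrix}, $v_a^pg_w$ is a combination of vectors $v_{bw}^{pw}$ with $b\le a$. Suppose that $v_{bw}^{pw}\be_{\bl}y_{\bl}\ne0$. By (1) and (3) of Lemma \ref{basic}, $bw$ takes distinct values on each row of $\bt^{\bl}$. Equivalently, $b$ takes distinct values on each row of $\bs$. As there are only $N$ levels, $\bl$ is narrow.

We claim that $b\ge\col(\bs)$. If the two words differ, let $j$ be the first position where they do, and put $c:=\col(\bs)_j$. The entries to the left of $j$ in its row of $\bs$ are smaller than $j$, so $b$ takes the values $1,\dots,c-1$ on them. Hence $b_j\ge c$, and so $b_j>c$. This proves the claim, and with it (1).

If $v_a^p=v_{\bs}$, the claim shows that all terms with $b<a$ are killed. The remaining term is $q^iv_{aw}^{pw}=q^iv_{\bt^{\bl}}$, which is fixed by $\be_{\bl}$. This proves (2).
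\end{proof}

Choose a total order $\prec$ on $\PP$ such that $(\bs,\bt)\prec(\bs_1,\bt_1)$ whenever the concatenation $\col(\bs)\col(\bt)$ is lexicographically smaller than $\col(\bs_1)\col(\bt_1)$.

\begin{propos}\label{triangular}
Let $(\bs,\bt)$ and $(\bs_1,\bt_1)$ be narrow elements of $\PP$, and put $M:=(v_{\bs_1}y_{\bs\bt},v_{\bt_1})$. If $M\ne0$, then $(\bs,\bt)\preceq(\bs_1,\bt_1)$. If the two pairs are equal, then $M$ is a power of $q$.
\end{propos}

\begin{proof}
Let $\bl$ be the shape of $\bs$ and $\bt$. By (2) of Lemma \ref{basic} we have
\begin{equation}\label{twosides}
M=(v_{\bs_1}z_{\bs},\,v_{\bt_1}g_{d(\bt)}^*)=(v_{\bs_1}g_{d(\bs)}^*,\,v_{\bt_1}z_{\bt}).
\end{equation}
Suppose that $M\ne0$. Lemma \ref{key} gives $\col(\bs_1)\ge\col(\bs)$ and $\col(\bt_1)\ge\col(\bt)$. If one of these inequalities is strict, we are done, so assume that both are equalities. Comparing colours in (\ref{twosides}), and using (1) of Lemma \ref{basic}, we find that $\pos(\bs_1)d(\bs)^{-1}$ and $\pos(\bt_1)d(\bt)^{-1}$ are one and the same word $p$, with $A_p=A_{\bl}$. Let $\pi(k)$ be the value of $p$ on the $k$'th component of $\bt^{\bl}$. Then $\mathfrak s^{(k)}$ and $\mathfrak s_1^{(\pi(k))}$ have the same entries, in the same columns, and so they are equal. Likewise $\mathfrak t^{(k)}=\mathfrak t_1^{(\pi(k))}$. The two pairs therefore differ by a reordering of the components. As both lie in $\PP$, they coincide.

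Finally, let the two pairs be equal, and write $v_0:=v_{\bt^{\bl}}$. By (2) of Lemma \ref{key}, applied to $\bs$ and then to $\bt$, and by Lemma \ref{basic}, there are integers $i,j$ such that
\[
M=q^i(v_0\be_{\bl}y_{\bl},\,v_{\bt}g_{d(\bt)}^*)=q^i(v_0,\,v_{\bt}z_{\bt})=q^{i+j}(v_0,\,v_0y_{\bl})=q^{i+j}.\qedhere
\]
\end{proof}

\section{The annihilator ideal of $V^{\otimes n}$}

Let $\mathcal I\subseteq\Ea$ be the annihilator of $V^{\otimes n}\be_\alpha$. Since $\be_\alpha$ is the identity of $\Ea$, this is also the annihilator in $\Ea$ of all of $V^{\otimes n}$. We describe it first in terms of the $y_{\bs\bt}$.

\begin{teo}\label{ybasis}
The elements $y_{\bs\bt}$, for $(\bs,\bt)\in\PP$, form an $R$-basis for $\Ea$. The wide ones form an $R$-basis for $\mathcal I$.
\end{teo}

\begin{proof}
Let $\PP_N$ be the set of narrow elements of $\PP$, and consider the linear map
\[
\Phi_N:\Ea\longrightarrow R^{\PP_N},\qquad
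x\longmapsto\bigl((v_{\bs_1}x,\,v_{\bt_1})\bigr)_{(\bs_1,\bt_1)\in\PP_N}.
\]
By Proposition \ref{triangular}, it sends the narrow $y_{\bs\bt}$ to a basis for $R^{\PP_N}$.

The elements $y_{\bs\bt}$ do not depend on $N$, and $\PP_n=\PP$. By Lemma \ref{count}, $\Phi_n$ is thus a surjection between free modules of the same finite rank. It has a right inverse, so its determinant is a unit and it is an isomorphism. This proves the first statement.

Now let $N$ be arbitrary. The wide $y_{\bs\bt}$ lie in $\mathcal I$ by (1) of Lemma \ref{key}. On the other hand, $\Phi_N$ vanishes on $\mathcal I$ and is injective on the span of the narrow $y_{\bs\bt}$, so this span meets $\mathcal I$ in zero. The second statement follows.
\end{proof}

As a special case we recover the Murphy basis of the symmetric group algebra.

\begin{coro}\label{murphy}
The elements $c_{\mathfrak u\mathfrak v}$, for $\mathfrak u,\mathfrak v$ standard tableaux of a common shape $\nu\vdash m$, form an $R$-basis for $R\Si_m$.
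\end{coro}

\begin{proof}
Apply Theorem \ref{ybasis} with $n=m$, $\alpha=(m)$ and $q=1$. Then $g_k^2=1$ and there is only one set partition of type $\alpha$. By Proposition \ref{facts}, $w\mapsto\be_\alpha g_w$ is an algebra isomorphism $R\Si_m\to\mathcal E_m^{\alpha}(1)$. It takes $c_{\mathfrak u\mathfrak v}$ to $y_{\mathfrak u\mathfrak v}$.
\end{proof}

We come to the main Theorem. For $R=S$ and $R=\mathcal K$, its second statement is Theorem 18 of \cite{Ry2}.

\begin{teo}\label{mainT}
Let $R$ be a commutative ring with a unit $q$, let $\alpha$ be a partition of $n$ of length $r$, and let $V$ have $r$ colours and $N$ levels. Then the $n_{\es\et}$, for $\Lambda\in\mathcal L_n(\alpha)$ and $\es,\et\in\std(\Lambda)$, form an $R$-basis for $\Ea$. The annihilator $\mathcal I$ of $V^{\otimes n}\be_\alpha$ in $\Ea$ is free over $R$ with basis
\[
\{\,n_{\es\et}\mid\es,\et\in\std(\Lambda),\ \Lambda\in\mathcal L_{n,\nleq N}(\alpha)\,\}.
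\]
\end{teo}

\begin{proof}
For increasing standard multitableaux $\bs,\bt$ of a common increasing shape $\bl$, consider the linear map
\[
\theta_{\bs\bt}:RW_{\bl}\longrightarrow\Ea,\qquad x\longmapsto z_{\bs}\,\iota(x)\,g_{d(\bt)}.
\]
By (\ref{permute}) it sends $\sigma\in W_{\bl}$ to $y_{\bs,\sigma*\bt}$. As $\bl,\bs,\bt$ and $\sigma$ vary, the pair $(\bs,\sigma*\bt)$ runs exactly once through $\PP$. Hence Theorem \ref{ybasis} says that each $\theta_{\bs\bt}$ is injective and that
\[
\Ea=\bigoplus_{\bl}\bigoplus_{\bs,\bt}\theta_{\bs\bt}(RW_{\bl}),\qquad
\mathcal I=\bigoplus_{\bl\text{ wide}}\ \bigoplus_{\bs,\bt}\theta_{\bs\bt}(RW_{\bl}).
\]
By Corollary \ref{murphy}, the $c_{\bu\bv}$ form a basis for $RW_{\bl}=R\Si_{m_1}\otimes\dots\otimes R\Si_{m_h}$ as $\bmu,\bu,\bv$ vary. By (\ref{defn}), $\theta_{\bs\bt}(c_{\bu\bv})=n_{\es\et}$ for $\es=(\bs\mid\bu)$ and $\et=(\bt\mid\bv)$. Both statements follow.
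\end{proof}

Let $a_N(m)$ be the number of pairs of standard tableaux of a common shape $\nu\vdash m$ with at most $N$ columns.

\begin{coro}
The quotient $\Ea/\mathcal I$ is free over $R$, with basis the images of the $n_{\es\et}$ for which $\bl$ is narrow. Its rank is
\[
n!\,|\SP_n^\alpha|\prod_{k=1}^r\frac{a_N(\alpha_k)}{\alpha_k!}.
\]
\end{coro}

\begin{proof}
The first statement is immediate from Theorem \ref{mainT}, and the rank is $|\PP_N|$ by Theorem \ref{ybasis}. In the proof of Lemma \ref{count}, fix $A$ and the image under $w$ of each of its blocks. This leaves $\prod_k\alpha_k!$ elements of $\PP$, of which $\prod_ka_N(\alpha_k)$ are narrow.
\end{proof}

\noindent{\bf Remark.}
The numbers $a_2(m)$ are the Catalan numbers. Summing the ranks over $\alpha$ for $N=2$ and $n=3,4,5$ gives $29$, $334$ and $5512$. These are the dimensions of the partition Temperley-Lieb algebra listed in \cite{Ry2}, where a closed formula for them is credited to Espinoza.

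\medskip
\noindent{\bf Remark.}
In three places we follow the evident intention of the arXiv text of \cite{Ry2} and not its letter.
\begin{enumerate}
\item[(1)] The set $\mathcal L_{n,\le N}(\alpha)$ is described there as having fewer than $N$ columns. Its notation, the case $n=N=1$ and the dimensions above all require at most $N$ columns.
\item[(2)] In the displayed definition of $n_{\es\et}$, the factor $\be_{\bl}$ is printed to the left of $g_{d(\bs)}^*$, which would give zero unless $d(\bs)$ fixes $A_{\bl}$. In (\ref{defn}) it stands to the right, as in the definition of $m_{\es\et}$ in \cite{ER}.
\item[(3)] The operator $e_k$ fixes a basis tensor with $p_k=p_{k+1}$, as in \cite{ER} and as $e_k^2=e_k$ requires. The printed formula exchanges the two levels.
\end{enumerate}

\end{document}
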